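\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{{\mathcal{P}}}
\newcommand{\x}{{\boldsymbol{x}}}
\newcommand{\y}{{\boldsymbol{y}}}
\newcommand{\z}{{\boldsymbol{z}}}
\newcommand{\e}{{\boldsymbol{e}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\Vol}{{\rm Vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[Nikol'skii inequalities for $l_\alpha$ balls]{A short proof of the sharp Nikol'skii inequalities for $l_\alpha$ balls in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

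\begin{abstract}
Ditzian and Prymak found the optimal exponent $\sigma$ in the inequality
\[
\|P\|_{L_q(D)}\le c n^{\sigma(\frac1p-\frac1q)}\|P\|_{L_p(D)},\quad 0<p\le q\le\infty,
\]
where $P$ is a polynomial of total degree $n$ and $D$ is the unit ball of $l_\alpha$ in $\R^d$, $1\le\alpha\le\infty$. We give a short proof of their theorem that treats all $\alpha$ together. A parallelogram inequality for the norm, followed by the univariate inequalities of Markov and Bernstein, produces a cylinder of volume $cn^{-\sigma}$ on which $|P|$ is at least half of its maximum. A power of the Fej\'er kernel shows that $\sigma$ is optimal for every $p<q$. We also answer a question of Ditzian and Prymak on sharp subsets.
\end{abstract}

\maketitle

\section{Introduction}

Inequalities of Nikol'skii type compare two different norms of the same polynomial. For algebraic polynomials $P$ of total degree at most $n$ on a compact set $D\subset\R^d$ they take the form
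\begin{equation}\label{nik}
\|P\|_{L_q(D)}\le c n^{\sigma(\frac1p-\frac1q)}\|P\|_{L_p(D)},\quad 0<p\le q\le\infty.
\end{equation}
On an interval $\sigma=2$ (see~\cite[Chapter~4]{DL}). In several variables one may take $\sigma=2d$ for convex bodies and $\sigma=d+1$ for smooth domains (see~\cite{Da}, \cite{KS} and the account in~\cite[Remark~1.8]{Ga}).

Ditzian and Prymak~\cite[Theorem~8.1]{DP} showed that every intermediate value is the optimal exponent of some convex body. They proved that for the unit ball $B^d_\alpha$ of the $l_\alpha$ norm the optimal exponent is
\begin{equation}\label{sigma}
\sigma=2+\frac{2(d-1)}{\beta},\qquad\text{where}\qquad
\beta=\begin{cases}\alpha,&\text{if}\quad 1\le\alpha\le2,\\ 2,&\text{if}\quad 2\le\alpha<\infty,\\ 1,&\text{if}\quad \alpha=\infty.\end{cases}
\end{equation}
Their proof starts from the Christoffel functions of the cube and of the Euclidean ball, which are found from explicit orthogonal bases. The cases $\alpha=1,\infty$ are then compared with the cube, and $2\le\alpha<\infty$ is handled by a rolling ball theorem. For $1<\alpha<2$ they reduce the problem to the boundary, inscribe a cone-like set at each boundary point, and inscribe an ellipsoid in that set. As they point out in~\cite[Remark~8.5]{DP}, the upper estimate can also be deduced from Kro\'o's Remez inequality for $C^\alpha$ domains~\cite{Kr01}, once $B^d_\alpha$ is shown to be such a domain. Pointwise estimates of the Christoffel function on these balls are given in~\cite{Kr15}, \cite{Pr} and~\cite{PU}, and the variation of polynomials on arbitrary convex bodies is estimated in~\cite{DaP}.

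Our aim is to prove~\eqref{sigma} directly. The number $\beta$ is the exponent with which the $l_\alpha$ norm satisfies a parallelogram inequality, and for the upper estimate nothing else about the norm is needed. The argument uses no orthogonal polynomials, no comparison with model domains and no reduction to the boundary. The only results on polynomials that we quote are the inequalities of Markov and Bernstein in one variable.

Several ingredients have been used before. Applying Bernstein's inequality along inscribed ellipses is the method of Sarantopoulos~\cite{Sa}. The tangential scale $n^{-2/\beta}$ is that of Kro\'o's work on $C^\beta$ domains~\cite{Kr01}, \cite{Kr02}. A step of length about $n^{-2}$ justified by Markov's inequality occurs in~\cite[Lemma~5.1]{DP}, and for the Euclidean ball Prymak~\cite[Section~2]{Pr} used circles and segments to find a set where a polynomial stays large. Our lower estimate is that of~\cite[Theorem~6.2]{DP} with a simpler test polynomial. The main simplification is that the parallelogram inequality supplies all the required ellipses in one line.

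Section~\ref{sect-gen} collects the standard facts that we need. The upper and lower estimates are proved in Sections~\ref{sect-upper} and~\ref{sect-lower}, and in Section~\ref{sect-lp} they are applied to $B^d_\alpha$, which completes the proof. In Section~\ref{sect-sharp} we recover the general upper estimates of~\cite[Section~5]{DP} as consequences and settle the question raised in~\cite[Remark~9.5]{DP}.

Throughout, $d\ge2$, $n\ge1$, $\P_n$ is the space of real polynomials of total degree at most $n$ on $\R^d$, and $\Vol$ is the Lebesgue measure. Positive constants independent of $n$ are denoted by $c$, and $A\approx B$ stands for $c^{-1}B\le A\le cB$.

\section{General results}\label{sect-gen}

Let $f$ be an algebraic and $\tau$ a trigonometric polynomial in one variable, both of degree at most $n$. The inequalities of Markov and Bernstein (see~\cite[Chapter~4, \S1]{DL}) and the mean value theorem give
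\begin{align}
|f(s)-f(t)|&\le n^2|s-t|\,\|f\|_{L_\infty[-1,1]},&& s,t\in[-1,1],\label{markov}\\
|\tau(\theta)-\tau(0)|&\le n|\theta|\,\|\tau\|_{L_\infty(\R)},&& \theta\in\R.\label{bernstein}
\end{align}

Let $D\subset\R^d$ be a compact set with non-empty interior and let $\{\varphi_k\}$ be a basis of $\P_n$ orthonormal in $L_2(D)$. As in~\cite{DP}, $C(\P_n,D,\x)=\sum_k\varphi_k(\x)^2$ is the reciprocal of the Christoffel function and $C(\P_n,D)$ is its maximum over $D$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{chris}
C(\P_n,D,\x)=\sup_{0\ne P\in\P_n}\frac{P(\x)^2}{\|P\|_{L_2(D)}^2},\qquad
C(\P_n,D)=\sup_{0\ne P\in\P_n}\frac{\|P\|_{L_\infty(D)}^2}{\|P\|_{L_2(D)}^2}.
\end{equation}

We will obtain~\eqref{nik} from the following familiar observation.

\begin{lemma}\label{level}
Suppose $|P|\ge\frac12\|P\|_{L_\infty(D)}$ on a subset of $D$ of measure at least $V>0$. Then for $0<p\le q\le\infty$
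\[
\tfrac12V^{\frac1q}\|P\|_{L_\infty(D)}\le\|P\|_{L_q(D)}\le 2V^{-(\frac1p-\frac1q)}\|P\|_{L_p(D)}.
\]
\end{lemma}
\begin{proof}
Integration over the subset gives the first inequality. For the second, assume $p<q$ and insert the first, with $p$ in place of $q$, into $\|P\|_{L_q(D)}\le\|P\|_{L_\infty(D)}^{1-p/q}\|P\|_{L_p(D)}^{p/q}$.
\end{proof}

\section{Upper estimate for the unit ball of a norm}\label{sect-upper}

\begin{definition}
Let $1\le\beta\le2$ and $L\ge1$. A norm $\|\cdot\|$ on $\R^d$ is \emph{$\beta$-smooth} with constant $L$ if
\begin{equation}\label{par}
\|\x+\y\|^\beta+\|\x-\y\|^\beta\le2\|\x\|^\beta+L\|\y\|^\beta,\quad \x,\y\in\R^d.
\end{equation}
\end{definition}

This is a standard notion in the geometry of Banach spaces (see~\cite{BCL}). We use it as follows. Let $\|\e\|=1$ and let $\e+H$ be a supporting hyperplane of the unit ball at $\e$, so that $\R^d=\R\e\oplus H$. Then $\|t\e\pm\bv\|\ge|t|$ for $t\in\R$ and $\bv\in H$, and~\eqref{par} with $\x=t\e$, $\y=\bv$ yields
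\begin{equation}\label{tangent}
|t|^\beta\le\|t\e+\bv\|^\beta\le|t|^\beta+L\|\bv\|^\beta,\quad t\in\R,\quad \bv\in H.
\end{equation}

\begin{theorem}\label{upper}
Suppose $D$ is the closed unit ball of a norm on $\R^d$ which is $\beta$-smooth with constant $L$. Then for every $P\in\P_n$
\[
\Vol\bigl\{\x\in D:|P(\x)|\ge\tfrac12\|P\|_{L_\infty(D)}\bigr\}\ge c\,n^{-2-\frac{2(d-1)}\beta}\,\Vol(D),
\]
where $c>0$ depends only on $d$ and $L$.
\end{theorem}
\begin{proof}
We may assume that $\|P\|_{L_\infty(D)}=P(\rho\e)=1$, where $\|\e\|=1$ and $0\le\rho\le1$. Take $H$ as in~\eqref{tangent}, set $\eps:=1/(8n^2)$ and $\eta:=L^{-1}\eps^{\frac1\beta-\frac12}$, and consider any $r$ and $\bv$ with
\begin{equation}\label{range}
\rho-2\eps\le r\le\rho-\eps,\qquad \bv\in H,\qquad \|\bv\|\le\eta.
\end{equation}
Then $|r|\le1-\eps$, and~\eqref{markov} applied to $f(t)=P(t\e)$ gives $P(r\e)\ge\frac34$.

The ellipse $\gamma(\theta):=r\e\cos\theta+\bv\sin\theta$ lies in $D$. Indeed, $|r|^\beta\le(1-\eps)^{1-\beta/2}$ and $L\|\bv\|^\beta\le\eps^{1-\beta/2}$, so by~\eqref{tangent}
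\[
\|\gamma(\theta)\|^\beta\le(1-\eps)^{1-\frac\beta2}(\cos^2\theta)^{\frac\beta2}+\eps^{1-\frac\beta2}(\sin^2\theta)^{\frac\beta2}\le1,
\]
where the last step is $a^{1-\beta/2}b^{\beta/2}\le(1-\frac\beta2)a+\frac\beta2b$ applied to each term. Thus $P\circ\gamma$ is a trigonometric polynomial of degree at most $n$ which is bounded by $1$ and is at least $\frac34$ at $\theta=0$. For $\theta_0:=1/(4n)$, \eqref{bernstein} now gives
\[
P(r\e\cos\theta_0+\bv\sin\theta_0)\ge\tfrac12.
\]

As $r$ and $\bv$ run over~\eqref{range}, the points $\gamma(\theta_0)$ fill a cylinder $Z\subset D$ of height $\eps\cos\theta_0$ and radius $\eta\sin\theta_0$. By the left inequality in~\eqref{tangent} and the triangle inequality, $D$ is contained in the cylinder $\{t\e+\bv:|t|\le1,\ \bv\in H,\ \|\bv\|\le2\}$ of height $2$ and radius $2$. Comparing the two cylinders, we obtain
\[
\frac{\Vol(Z)}{\Vol(D)}\ge\frac{\eps\cos\theta_0}2\Bigl(\frac{\eta\sin\theta_0}2\Bigr)^{d-1}
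\ge\frac{n^{-2}}{32}\Bigl(\frac{n^{-2/\beta}}{48L}\Bigr)^{d-1},
\]
since $\cos\theta_0\ge\frac12$, $\sin\theta_0\ge1/(8n)$ and $\eta\ge n^{1-2/\beta}/(3L)$.
\end{proof}

\section{Lower estimate by means of caps}\label{sect-lower}

In the other direction it is enough to find one family of small caps of $D$.

\begin{theorem}\label{lower}
Suppose $D\subset\R^d$ is a compact set with non-empty interior, $\ell$ is a linear function with $\max_D|\ell|=\max_D\ell=1$, and for some $M,\sigma>0$
\begin{equation}\label{caps}
\Vol\{\x\in D:\ell(\x)\ge1-t\}\le Mt^{\sigma/2},\quad t>0.
\end{equation}
Let $0<p<\infty$ and $m:=\lceil\sigma/p\rceil$. Then for every $n$ there is $P\in\P_n$ such that
\[
\|P\|_{L_\infty(D)}=1\quad\text{and}\quad\|P\|_{L_p(D)}^p\le2M(2m)^\sigma n^{-\sigma}.
\]
\end{theorem}
\begin{proof}
Let $k:=\lfloor n/m\rfloor+1$. The normalized Fej\'er kernel
\[
F(\cos\theta):=\frac{1-\cos k\theta}{k^2(1-\cos\theta)}=\Bigl(\frac{\sin(k\theta/2)}{k\sin(\theta/2)}\Bigr)^2
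\]
defines an algebraic polynomial $F$ of degree $k-1$ with $F(1)=1$, $0\le F(s)\le1$ and $(1-s)F(s)\le2k^{-2}$ on $[-1,1]$. Hence $P:=(F\circ\ell)^m$ belongs to $\P_n$ and $\|P\|_{L_\infty(D)}=1$. If $\x\in D$ and $P(\x)^p>u>0$, then $F(\ell(\x))>u^{1/\sigma}$ because $mp\ge\sigma$, and so $1-\ell(\x)\le2k^{-2}u^{-1/\sigma}$. By~\eqref{caps},
\[
\int_DP^p=\int_0^1\Vol\{\x\in D:P(\x)^p>u\}\,du\le M2^{\sigma/2}k^{-\sigma}\int_0^1\frac{du}{\sqrt u},
\]
and it remains to note that $k>n/m$.
\end{proof}

\section{The exponent for $l_\alpha$ balls, $1\le\alpha\le\infty$}\label{sect-lp}

We write $\|\x\|_\alpha=(|x_1|^\alpha+\dots+|x_d|^\alpha)^{1/\alpha}$ for $1\le\alpha<\infty$, $\|\x\|_\infty=\max_j|x_j|$, and $B^d_\alpha=\{\x\in\R^d:\|\x\|_\alpha\le1\}$.

\begin{theorem}\label{main}
Let $d\ge2$, $1\le\alpha\le\infty$, and let $\sigma$ be given by~\eqref{sigma}. Then for $0<p\le q\le\infty$
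\[
\sup_{0\ne P\in\P_n}\|P\|_{L_q(B^d_\alpha)}/\|P\|_{L_p(B^d_\alpha)}\approx n^{\sigma(\frac1p-\frac1q)}.
\]
In particular, $C(\P_n,B^d_\alpha)\approx n^\sigma$. For $1\le\alpha\le2$ the constants do not depend on $\alpha$.
\end{theorem}

The case $p=2$, $q=\infty$ is~\cite[Theorem~8.1]{DP}. We need one classical lemma (see~\cite{Cl} and~\cite{BCL}), whose proof takes only a few lines.

\begin{lemma}\label{clarkson}
The norm $\|\cdot\|_\alpha$ is $\beta$-smooth with $\beta$ given by~\eqref{sigma}. For $1\le\alpha\le2$ one can take $L=2$.
\end{lemma}
\begin{proof}
For $\alpha=\infty$, \eqref{par} follows from the triangle inequality. For $1\le\alpha\le2$ the function $t^{\alpha/2}$ is concave and subadditive, so
\[
|a+b|^\alpha+|a-b|^\alpha\le2(a^2+b^2)^{\alpha/2}\le2|a|^\alpha+2|b|^\alpha,
\]
and we sum over the coordinates. For $2<\alpha<\infty$ the function $\|\cdot\|_\alpha^2$ is $C^2$ away from the origin, and its second derivatives are bounded because they are homogeneous of degree $0$. Taylor's formula gives~\eqref{par} when the segment $[\x-\y,\x+\y]$ avoids the origin, and the general case follows by continuity.
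\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $D=B^d_\alpha$ and assume $p<q$. By Lemma~\ref{clarkson} and Theorem~\ref{upper}, every $P\in\P_n$ satisfies the hypothesis of Lemma~\ref{level} with $V=cn^{-\sigma}$. This proves the upper estimate.

For the lower estimate we verify~\eqref{caps}. If $1\le\alpha\le2$, take $\ell(\x)=x_1$. On $D$ we have
\begin{equation}\label{tip}
|x_2|^\alpha+\dots+|x_d|^\alpha\le1-|x_1|^\alpha\le1-x_1^2\le2(1-x_1),
\end{equation}
so the cap lies in $[1-t,1]\times[-(2t)^{1/\alpha},(2t)^{1/\alpha}]^{d-1}$ and~\eqref{caps} holds with $M=4^{d-1}$. If $2<\alpha<\infty$, let $\x_0$ be a point of $D$ at the largest Euclidean distance $R$ from the origin and take $\ell(\x)=R^{-2}\x\cdot\x_0$. The caps of $D$ lie in those of $RB^d_2$, so~\eqref{caps} follows from the case $\alpha=2$. If $\alpha=\infty$, take $\ell(\x)=(x_1+\dots+x_d)/d$; the cap then lies in $[1-dt,1]^d$, which has volume $(dt)^d$.

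Theorem~\ref{lower} now provides $P\in\P_n$ with $\|P\|_{L_\infty(D)}=1$ and $\|P\|_{L_p(D)}\le cn^{-\sigma/p}$. By the first inequality of Lemma~\ref{level}, the same polynomial satisfies $\|P\|_{L_q(D)}\ge cn^{-\sigma/q}$, and the lower estimate follows.

The statement about $C(\P_n,D)$ follows from~\eqref{chris}. Finally, for $1\le\alpha\le2$ we have $L=2$, $M=4^{d-1}$, $\sigma\le2d$ and $\Vol(D)\ge\Vol(B^d_1)$, so all the constants can be chosen independently of $\alpha$.
\end{proof}

\section{Further applications and sharp subsets}\label{sect-sharp}

Nothing in this section is needed for Theorem~\ref{main}. We write $\z=(z_1,\z')$ with $\z'\in\R^{d-1}$, and $\e_1=(1,0,\dots,0)$.

In~\cite{DP} the upper estimate for $1<\alpha<2$ is deduced from a general theorem on inscribed cone-like sets. The implication can now be reversed, which gives a short proof of that theorem~\cite[Theorem~5.3]{DP} as well.

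\begin{corollary}
Let $D\subset\R^d$ be compact, $\|\bu\|_2=1$, $a,b>0$ and $\frac12\le s\le1$. If
\[
\{\x+\delta\bu+\bw:0\le\delta\le a,\ \bw\perp\bu,\ \|\bw\|_2\le b\delta^s\}\subset D,
\]
then $C(\P_n,D,\x)\le cn^{2+2s(d-1)}$, where $c$ depends only on $a$, $b$ and $d$.
\end{corollary}
\begin{proof}
Put $\alpha=1/s$, let $U$ be a linear Euclidean isometry of $\R^{d-1}$ onto $\bu^\perp$, and define
\[
T\z:=\x+\tfrac a2(1-z_1)\bu+b\,(a/4)^s\,U\z'.
\]
For $\z\in B^d_\alpha$, \eqref{tip} gives $\|\z'\|_2\le\|\z'\|_\alpha\le(2(1-z_1))^s$. Hence $T(B^d_\alpha)\subset D$. Also $T\e_1=\x$, and Theorem~\ref{main} applied to $P\circ T$ yields
\[
P(\x)^2\le c|\det T|^{-1}n^{2+2s(d-1)}\|P\|_{L_2(D)}^2,\quad P\in\P_n.\qedhere
\]
\end{proof}

\begin{remark}
The extension theorem~\cite[Theorem~5.2]{DP} follows in the same way. Let $T$ be a non-degenerate affine map with $T(B^d_2)\subset D$, and let $\lambda=1+1/(3n^2)$. For $f(t)=P(T(t\e_1))$, Markov's inequality on $[-\lambda,\lambda]$ gives $\|f\|_{L_\infty[-\lambda,\lambda]}\le\frac32\|f\|_{L_\infty[-1,1]}$. Theorem~\ref{main} with $\alpha=2$ then shows that $C(\P_n,D,T(\lambda\e_1))\le c|\det T|^{-1}n^{d+1}$.
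\end{remark}

Following~\cite[Definition~9.1]{DP}, call $\Omega\subset D$ a \emph{sharp subset} of $D$ if, for some fixed $c>0$, each point of $D$ lies in $T(\Omega)$ for an affine map $T$ with $T(D)\subset D$ and $|\det T|\ge c$. It was left open in~\cite[Remark~9.5]{DP} whether $\{\e_1\}$ is a sharp subset of $B^d_\alpha$ for $1<\alpha<2$. Inequality~\eqref{tangent} shows that it is.

\begin{theorem}
For $1\le\alpha\le2$ the set $\{\e_1\}$ is a sharp subset of $B^d_\alpha$, with a constant depending only on $d$.
\end{theorem}
\begin{proof}
Write a given point of $B^d_\alpha$ as $\rho\e$ with $\|\e\|_\alpha=1$ and $0\le\rho\le1$. Take $H$ as in~\eqref{tangent}, where now $\beta=\alpha$ and $L=2$. Let $U$ be a linear Euclidean isometry of $\R^{d-1}$ onto $H$, and set $A\z:=z_1\e+(2\sqrt d)^{-1}U\z'$. Since $\|\cdot\|_2\le\|\cdot\|_\alpha\le\sqrt d\,\|\cdot\|_2$, the right inequality in~\eqref{tangent} gives
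\[
\|A\z\|_\alpha^\alpha\le|z_1|^\alpha+2^{1-\alpha}\|\z'\|_\alpha^\alpha\le\|\z\|_\alpha^\alpha,
\]
so $A(B^d_\alpha)\subset B^d_\alpha$. By the left inequality, the Euclidean distance from $\e$ to $H$ is at least $d^{-1/2}$, and therefore $|\det A|\ge(2\sqrt d)^{1-d}d^{-1/2}$. Now let
\[
T\z:=\tfrac{1+\rho}2A\z-\tfrac{1-\rho}2\,\e.
\]
Then $T\e_1=\rho\e$, $|\det T|\ge2^{-d}|\det A|$, and $T(B^d_\alpha)\subset B^d_\alpha$ by convexity.
\end{proof}

\end{document}
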